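\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\newcommand{\nind}{\not\ind}
\newcommand{\cU}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autf}{\operatorname{Autf}}

\title{The geometry of forking in monadically NIP theories}
\author{Claude}
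\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a complete description of forking over an arbitrary set in a monadically NIP theory. Apart from the algebraic elements and those that fork over the base itself, the universe splits canonically into independent components. On each component, forking is either betweenness in a linear order or the relation of lying above a meet in a tree. This strengthens the Baldwin--Shelah triviality proved by Chernikov and by Laskowski. In particular, every instance of forking is witnessed by one element on the left and two on the right. We obtain the same description for finite satisfiability over models, and show that an invariant type is determined by its Morley square over the base model.
\end{abstract}
\maketitle

\section{Introduction}

Monadic NIP asks that the independence property cannot be created by adding unary predicates to a model. The condition comes from work of Baldwin and Shelah \cite{BS}. Shelah \cite{Sh} analysed it through finite satisfiability, and his analysis was continued by Blumensath \cite{Bl1,Bl2} and by Braunfeld and Laskowski \cite{BL1,BL2}.

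In monadically stable theories forking is completely understood. It is an equivalence relation on non-algebraic singletons, and two tuples are independent when no class meets both \cite{BS}. For monadically NIP theories, Chernikov \cite[Theorem 3.6]{Ch} and independently Laskowski \cite[Theorem 1.2]{La} proved \emph{Baldwin--Shelah triviality} over every set $A$: if $X\ind^f_A B$ and $c$ is a singleton, then $Xc\ind^f_A B$ or $X\ind^f_A Bc$. Equivalently, the operator
\[
 \cl_A(B):=\{c\in\cU: c\nind^f_A B\}
\]
satisfies $\cl_A(BC)=\cl_A(B)$ for $C\subseteq\cl_A(B)$, and $X\ind^f_AB$ holds exactly when $X$ misses $\cl_A(B)$. This does not say what the sets $\cl_A(B)$ are. The reduction of $B$ to singletons fails in a dense linear order, and is available only after adding a full set of parameters \cite[Example 3.15, Remark 3.16]{Ch}, \cite[Lemma 3.3]{BL1}.

Our main result determines $\cl_A$ for every small set $A$ (Theorem~\ref{thm:main}). The elements outside $\acl(A)\cup\cl_A(\emptyset)$ are canonically partitioned into \emph{components}. Whether an element $a$ of a component $K$ forks with $B$ depends only on $B\cap K$. Each component has a map $\pi$ either to a linear order or to a meet tree, and for $a,b_1,\dots,b_n\in K$,
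\[
 a\nind^f_A b_1\dots b_n\iff
 \begin{cases}
  \min_i\pi(b_i)\le\pi(a)\le\max_i\pi(b_i)&\text{for a linear order},\\
  \pi(a)\ge\pi(b_1)\wedge\dots\wedge\pi(b_n)&\text{for a tree}.
 \end{cases}
\]
Baldwin--Shelah triviality, which we use in the proof, retains from this picture only the fact that these hull operations are idempotent. Every finite linear order and every finite meet tree occurs (Example~\ref{ex:sharp}). One consequence is that forking is ternary (Corollary~\ref{cor:ternary}): for nonempty $B$,
\[
 X\ind^f_AB\iff a\ind^f_A bb'\ \text{ for all }a\in X\text{ and }b,b'\in B.
\]

Chernikov also proves Baldwin--Shelah triviality for bounded standard preindependence relations with existence and left extension \cite[Theorem 3.3]{Ch}. We classify these relations: each is obtained from forking by orienting some of the linear components (Theorem~\ref{thm:abstract}). So they are all ternary, including finite satisfiability over models.

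Over a model $M$, Laskowski \cite{La} splits an invariant type into finitely satisfiable, generically stable and definable parts. We factor it along components. We deduce that it is generated by its formulas with at most two parameters outside $M$, and that it is determined by its Morley square over $M$ (Theorem~\ref{thm:types}).

The proof has three steps. In Section~\ref{sec:bases} we show that over any set, forking equals dividing and left extension holds for tuples that do not fork over the base itself. In Section~\ref{sec:ends} we group the non-forking global $1$-types into \emph{ends}, so that every element has at most two, and prove the key betweenness property (Proposition~\ref{prop:between}). In Section~\ref{sec:main} we show that two ends give a linear order and fewer give a tree. The two-ended case resembles the stationarily ordered types of Moconja and Tanovi\'c \cite{MT}, which have a left and a right non-forking extension. There a definable order is given in advance, whereas here the order has to be constructed.

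\section{Preliminaries}

We fix a complete monadically NIP theory $T$, a monster model $\cU$ and a small set $A$. The letters $a,b,c,d$ denote singletons, and $B,C,W,X,Y$ denote small sets or tuples. A \emph{model} is a small elementary submodel of $\cU$ containing $A$. We write $\ind$ for non-forking $\ind^f_A$, and $\ind^u$ for finite satisfiability. The group $\Autf$ is generated by the automorphisms that fix some model pointwise, and $X\equiv^LX'$ means that $X,X'$ lie in one $\Autf$-orbit. Recall that $\equiv^L$ is the equivalence relation generated by the pairs that begin an infinite $A$-indiscernible sequence.

\subsection{Forking in NIP and monadically NIP theories}

We use freely that $\ind^f$ satisfies invariance, monotonicity, finite character, base monotonicity, left transitivity and right extension. Call a global type \emph{free} if it does not fork over $A$.

\begin{fact}\label{fac:nip}
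The following hold in any NIP theory.
\begin{enumerate}
\item \cite[Chapter 5]{Guide} A global type is free if and only if it is fixed by $\Autf$. If $I$ is an infinite $C$-indiscernible sequence and $X\ind^f_CI$, then $I$ is $CX$-indiscernible.
\item \cite[Theorem 1.2]{CK} Over a model $M$, a formula forks if and only if it divides. If $X\ind^f_MB$, then for every $C$ there is $C'\equiv_{MX}C$ with $XC'\ind^f_MB$.
\end{enumerate}
\end{fact}

For free $P,Q$ the Morley product $P\otimes Q$ is free, and $\otimes$ is associative. For $B$ containing a model, $XY\models P\otimes Q|B$ means that $Y\models Q|B$ and $X\models P|BY$. The types \emph{commute} if $P(x)\otimes Q(y)=Q(y)\otimes P(x)$. A free type is \emph{generically stable} if it commutes with itself. The \emph{coordinates} of a type are its restrictions to single variables.

\begin{fact}[{\cite[Theorem 1.1]{BL2}}]\label{fac:dp}
\leavevmode
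\begin{enumerate}
\item (Dp-minimality) If $I,J$ are mutually indiscernible over $A$, then for every singleton $a$ one of them is indiscernible over $Aa$.
\item (Endless indiscernible triviality) If an indiscernible sequence without endpoints is indiscernible over each element of $B$, then it is indiscernible over $B$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 3.6, Corollary 3.11, Theorem 5.2]{Ch}}]\label{fac:bs}
\leavevmode
\begin{enumerate}
\item If $X\ind B$, then for every $c$ either $Xc\ind B$ or $X\ind Bc$.
\item If $X\ind B$ and $Y\ind B$, then $XY\ind B$.
\item If $a\ind B$, $b\ind Bc$ and $c\ind Bb$, then $a\ind Bb$ or $a\ind Bc$.
\end{enumerate}
\end{fact}

Put $\cl:=\cl_A$ and
\[
 Z:=\cl(\emptyset),\qquad U:=\cU\setminus(Z\cup\acl(A)),\qquad B^\circ:=B\setminus Z .
\]
The sets $Z$ and $U$ are $\Aut(\cU/A)$-invariant. Every $\cl(B)$ contains $Z$ and $B\cap U$, and misses $\acl(A)$. Fact~\ref{fac:bs}(1),(2), induction and finite character give:
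\begin{equation}\label{eq:cl}
 X\ind B\iff X\cap\cl(B)=\emptyset,\qquad\text{and}\qquad C\subseteq\cl(B)\ \Longrightarrow\ \cl(BC)=\cl(B).
\end{equation}

\subsection{Generic realizations}

A free type need not be $A$-invariant, so we keep track of Lascar strong types.

\begin{definition}
Let $P$ be free. A tuple $X$ is \emph{$P$-generic over $B$} if $X\models P|M$ for some model $M\supseteq B$. We let $F(X)$ be the set of free $P$ such that $X$ is $P$-generic over $\emptyset$.
\end{definition}

\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}
\item $X\ind B$ if and only if $X$ is $P$-generic over $B$ for some $P$. In particular, $F(X)\ne\emptyset$ if and only if $X$ misses $Z$.
\item Let $X$ be $P$-generic over $B$. Then $X'$ is $P$-generic over $B$ if and only if $X'B\equiv^LXB$. In particular, $F(X)$ and $F(X')$ are equal if $X\equiv^LX'$, and disjoint otherwise.
\item If $AB$ contains a model, then $X$ is $P$-generic over $B$ if and only if $X\models P|AB$.
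\item Let $Q\in F(Y)$. Then $X$ is $P$-generic over $Y$ if and only if $P\otimes Q\in F(XY)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from right extension and \eqref{eq:cl}.

(2) Suppose $X\models P|M$ and $X'\models P|M'$ for models $M,M'\supseteq B$. For $X''\models P|MM'$ we have $XB\equiv_MX''B\equiv_{M'}X'B$. The converse holds because $\Autf$ fixes $P$ and permutes the models. Part (3) follows from (2).

(4) Suppose $Y\models Q|M_1$ and $X\models P|M_2$ for models $M_1$ and $M_2\supseteq Y$. Take $X'\models P|M_1M_2$. Then $X'Y\models P\otimes Q|M_1$ and $X'Y\equiv_{M_2}XY$, so $P\otimes Q\in F(XY)$. Conversely, let $P\otimes Q\in F(XY)$ and take $X'$ that is $P$-generic over $Y$. Then $P\otimes Q\in F(X'Y)$ too, so $X'Y\equiv^LXY$, and (2) applies.
\end{proof}

The first condition in (4) does not mention $Q$. Thus, in a statement $P\otimes Q\in F(XY)$, we may \emph{replace the right factor} by any other member of $F(Y)$. If $P$ and $Q$ commute, we may also rewrite the statement as $Q\otimes P\in F(YX)$.

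\subsection{Full models}

A model $N$ is \emph{full} if it meets every $\equiv^L$-class of finite tuples (cf.\ \cite{Sh}, \cite[Section 2.4]{Ch}). Every small set lies in a full model, and $A$-conjugates of full models are full. A free type is determined by its restriction to a full model $N$. So if $X\ind N$, then $\tp(X/N)$ has a unique free extension, denoted $t_N(X)$, and $X\ind NB$ means that $X\models t_N(X)|NB$. By Lemma~\ref{lem:generic}(2), the members of $F(X)$ are exactly the types $t_N(X)$ with $N$ full and $X\ind N$.

If $Y\ind N$ and $X\ind NY$, then $t_N(XY)=t_N(X)\otimes t_N(Y)$. Since both orders of the product are free, in this situation
\begin{equation}\label{eq:comm}
 Y\ind NX\iff t_N(X)\text{ and }t_N(Y)\text{ commute}.
\end{equation}
Part (1) below is \cite[Remark 3.16]{Ch}, after \cite[Lemma 3.3]{BL1}. We include the argument.

\begin{lemma}\label{lem:full}
\leavevmode
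\begin{enumerate}
\item Let $N$ be full and $X\ind N$. If $a\ind Nb$ for all $a\in X$ and $b\in B$, then $X\ind NB$.
\item If $P,Q$ are free and every coordinate of $P$ commutes with every coordinate of $Q$, then $P$ and $Q$ commute.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:cl}, finite character and induction, it suffices to derive $a\ind NBb$ from $a\ind NB$ and $a\ind Nb$. By Fact~\ref{fac:bs}(1) we may assume $ab\ind NB$. Choose $a'\equiv_{Nb}a$ with $a'\ind NBb$. Then $a'b\ind NB$ by Fact~\ref{fac:bs}(2), and $t_N(a'b)=t_N(ab)$. Hence $a'b\equiv_{NB}ab$, so $a\ind NBb$.

(2) Let $N$ be full and $XY\models P\otimes Q|N$. By \eqref{eq:comm}, $b\ind Na$ for all $b\in Y$ and $a\in X$. So $Y\ind NX$ by (1), and \eqref{eq:comm} applies again.
\end{proof}

\section{Sets that are not extension bases}\label{sec:bases}

The set $Z$ can be nonempty for every finite $A$ \cite[Section 6]{Ch}, so the results of \cite{CK} do not apply over $A$ directly. We recover them away from $Z$. First we show that $Z$ does not interact with its complement; see \cite[Section 5]{La} for a related statement about global $1$-types.

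\begin{lemma}\label{lem:Z}
\leavevmode
\begin{enumerate}
\item Suppose $X$ misses $Z$ and $W\subseteq Z$. If $X\equiv^LX'$ and $W\equiv^LW'$, then $XW\equiv^LX'W'$.
\item If $X$ is $P$-generic over $B^\circ$, then it is $P$-generic over $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Moving $X'W'$ by $\Autf$, assume $X'=X$. By \eqref{eq:cl} we have $X\ind WW'$, so $X$ is $P$-generic over $WW'$ for some $P$. Take $\sigma\in\Autf$ with $\sigma(W)=W'$. Both $\sigma(X)$ and $X$ are $P$-generic over $W'$. Hence $XW\equiv^L\sigma(X)W'\equiv^LXW'$.

(2) Let $X'$ be $P$-generic over $B$. Then $X'B^\circ\equiv^LXB^\circ$, and these tuples miss $Z$. By (1), $X'B\equiv^LXB$.
\end{proof}

Passing to a model that is independent from the parameters is an idea from \cite{CK}. Here we can only make the part of the model outside $Z$ independent, and this turns out to be enough.

\begin{lemma}\label{lem:descent}
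For every $B$ there is a model $M$ such that $X\ind^f_MB$ implies $X\ind B$ whenever $X$ misses $Z$.
\end{lemma}
\begin{proof}
Every model $M$ satisfies $M^\circ\ind\emptyset$ by \eqref{eq:cl}. By right extension, some $A$-conjugate of it satisfies $M^\circ\ind B$. Fix such an $M$ and put $W:=M\cap Z$. By \eqref{eq:cl} we have $M^\circ\ind BW$, so $M^\circ\ind^f_{AW}B$.

Suppose $X$ misses $Z$ and $X\ind^f_MB$. Left transitivity gives $X\ind^f_{AW}B$. Let $P$ be a global extension of $\tp(X/AWB)$ that does not fork over $AW$. We show that $P$ is free.

Let $(\bar e_i)_{i<\omega}$ be an $A$-indiscernible sequence of finite tuples, and let $X'$ realize $P$ over $AW(\bar e_i)_{i<\omega}$. By Fact~\ref{fac:nip}(1), it is enough to prove $X'\bar e_0\equiv_AX'\bar e_1$. Split $\bar e_i$ into the entries $\bar u_i$ outside $Z$ and the entries $\bar w_i$ in $Z$. Increasing tuples of equal length from $(\bar u_i)$ are $\equiv^L$-equivalent, so by Lemma~\ref{lem:Z}(1) they have the same type over $AW$. Thus $(\bar u_i)$ is indiscernible over $AW$, and hence over $AWX'$ by Fact~\ref{fac:nip}(1). It follows that $X'\bar u_0\equiv^LX'\bar u_1$. These tuples miss $Z$, and $\bar w_0\equiv^L\bar w_1$. So Lemma~\ref{lem:Z}(1) gives $X'\bar e_0\equiv^LX'\bar e_1$.
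\end{proof}

\begin{proposition}\label{prop:ext}
Suppose $X$ and $C$ miss $Z$.
\begin{enumerate}
\item For every $B$, the type $\tp(X/AB)$ forks over $A$ if and only if it divides over $A$.
\item For every $P\in F(X)$ there is a full model $N$ with $XC\ind N$ and $t_N(X)=P$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $M$ as in Lemma~\ref{lem:descent}. If $\tp(X/AB)$ does not divide over $A$, then it does not divide over $M$, and so does not fork over $M$. Hence it has a realization $X'$ with $X'\ind^f_MB$. Then $X'\ind B$, and so $X\ind B$.

(2) Let $N_0$ be full, and take $M$ as in Lemma~\ref{lem:descent} for $B=N_0$. Choose $X'C'\equiv^LXC$ with $X'\models P|MN_0$. Then $X'\ind^f_MN_0$. By Fact~\ref{fac:nip}(2), after moving $C'$ over $MX'$ we have $X'C'\ind^f_MN_0$. Hence $X'C'\ind N_0$ and $t_{N_0}(X')=P$. Let $N$ be the image of $N_0$ under an element of $\Autf$ taking $X'C'$ to $XC$.
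\end{proof}

\section{Ends and components}\label{sec:ends}

\subsection{Ends}

For free $1$-types, write $p\approx q$ if $p$ and $q$ do \emph{not} commute. The next lemma is a known consequence of dp-minimality \cite[Section 3]{Si}.

\begin{lemma}\label{lem:ends}
If $p\approx q$ and $p\approx r$, then $q\approx r$.
\end{lemma}
\begin{proof}
Let $N$ be full, $a\models p|N$ and $bc\models q\otimes r|Na$. By \eqref{eq:comm}, $a\nind Nb$ and $a\nind Nc$. If $q$ and $r$ commute, then $b\ind Nc$ and $c\ind Nb$, against Fact~\ref{fac:bs}(3).
\end{proof}

Taking $q=r$, we see that a generically stable free $1$-type commutes with every free $1$-type. On the remaining free $1$-types, $\approx$ is an equivalence relation.

\begin{definition}
An \emph{end} is a $\approx$-class of free $1$-types that are not generically stable. For $a\notin Z$, let $E(a)$ be the set of ends that meet $F(a)$.
\end{definition}

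\begin{lemma}\label{lem:compare}
Let $N$ be full, $ab\ind N$ and $a\nind Nb$. Then $p:=t_N(a)$ and $q:=t_N(b)$ either lie in one end or are both generically stable.
\end{lemma}
\begin{proof}
If $b\ind Na$, then $p\approx q$ by \eqref{eq:comm}. So assume $b\nind Na$. The situation is now symmetric, so it suffices to show that $p\approx p$ implies $p\approx q$. Take $c\models p|Nab$. By \eqref{eq:comm}, $a\in\cl(Nc)$. Hence $b\in\cl(Na)\subseteq\cl(Nc)$ by \eqref{eq:cl}. As $c\ind Nb$, we get $p\approx q$ from \eqref{eq:comm}.
\end{proof}

The following is a variant, for Lascar strong types, of an argument of Simon (cf.\ \cite[Lemma 3.6]{Si}).

\begin{lemma}\label{lem:three}
Let $X$ be finite and $P,P',Q\in F(X)$. If $Q$ commutes with both $P$ and $P'$, then $P=P'$.
\end{lemma}
\begin{proof}
We claim that for all $P_0,\dots,P_n\in\{P,P'\}$,
\[
 P_n\otimes\dots\otimes P_0\in F(X_n\dots X_0)\ \Longrightarrow\ Q^{\otimes(n+1)}\in F(X_0\dots X_n).
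\]
Since $X_0\equiv^LX$, we have $Q\in F(X_0)$, which settles $n=0$. For $n>0$, replace the right factor $P_0$ by $Q$ and commute it to the front. This gives $Q\otimes(P_n\otimes\dots\otimes P_1)\in F(X_0X_n\dots X_1)$. Now replace the right factor using the induction hypothesis. This proves the claim.

Suppose $\varphi(x,\bar e)\in P\setminus P'$, and fix a model $M$. Choose $X_i$, for $i<\omega$, realizing over $M\bar eX_{<i}$ the type $P$ for even $i$ and $P'$ for odd $i$. By the claim, applied to finite subsequences, $(X_i)$ is $A$-indiscernible. But $\varphi(X_i,\bar e)$ alternates infinitely often, contradicting NIP.
\end{proof}

\begin{cor}\label{cor:count}
For $a\notin Z$, exactly one of the following holds:
\begin{enumerate}
\item $F(a)$ consists of one generically stable type;
\item $F(a)$ is contained in one end;
\item $F(a)$ consists of two types, which lie in different ends.
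\end{enumerate}
Moreover, if $X$ is finite and all its entries satisfy (1), then $|F(X)|=1$.
\end{cor}
\begin{proof}
A generically stable member of $F(a)$ commutes with every member, so by Lemma~\ref{lem:three} it is the only one. Suppose instead that $p,q\in F(a)$ lie in different ends. Any $r\in F(a)$ commutes with one of them, say with $q$, and then $r=p$ by Lemma~\ref{lem:three}. In the last statement, any two members of $F(X)$, equal or not, commute by Lemma~\ref{lem:full}(2). So Lemma~\ref{lem:three} applies again.
\end{proof}

\subsection{Betweenness}

Non-commutation produces forking in the presence of a full model. The next proposition removes the full model at the cost of one element, and is the main step of the proof. Like \cite[Theorem 3.6]{Ch}, it is proved by finding two mutually indiscernible sequences that are both disturbed by one singleton.

\begin{proposition}\label{prop:between}
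If $p,q,r$ lie in one end and $p\otimes r\otimes q\in F(adb)$, then $d\nind ab$.
\end{proposition}
\begin{proof}
Choose a full model $N$ with $adb\models p\otimes r\otimes q|N$. Let $s\in\{q,r\}$ and $B\supseteq N$. By an \emph{$s$-sequence around $a$ over $B$} we mean a sequence $H=H_-+H_+$, with both halves indexed by $\Q$, such that
\begin{itemize}
\item $H_-$ is a Morley sequence of $s$ over $B$;
\item $a\models p|BH_-$;
\item $H_+$ is a Morley sequence of $s$ over $BH_-a$.
\end{itemize}
Such an $H$ is a Morley sequence of $s$ over $B$, so it is $B$-indiscernible. Every $c\in H_+$ satisfies $c\ind Na$. No $c\in H_-$ does, by \eqref{eq:comm} and $p\approx s$. So $H$ is not indiscernible over $Na$. By Fact~\ref{fac:dp}(2), $H$ is not indiscernible over $Aa$.

Since $a\models p|Nb$, there is an $r$-sequence $I$ around $a$ over $Nb$: build one around some realization of $p|Nb$, and apply an automorphism over $Nb$. In the same way, since $ab\models p\otimes q|N$, there is a $q$-sequence $J$ around $a$ over $N$ with $b\in J_-$.

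Assume that $d\ind ab$. For $c\in I_-$ we have $acb\equiv_Nadb$, so $c\ind ab$. For $c\in I_+$ we have $c\ind ab$ by construction. Thus $I\ind ab$ by \eqref{eq:cl}. By right extension there is $J'\equiv_{Aab}J$ with $I\ind abJ'$. Like $J$, the sequence $J'$ contains $b$, is $A$-indiscernible, and is not $Aa$-indiscernible.

By Fact~\ref{fac:nip}(1), $J'$ is indiscernible over $AI$. In particular $b'\equiv_{AI}b$ for all $b'\in J'$. As $I$ is indiscernible over $Ab$, it is indiscernible over each $Ab'$, and hence over $AJ'$ by Fact~\ref{fac:dp}(2). So $I$ and $J'$ are mutually indiscernible over $A$, while neither is indiscernible over $Aa$. This contradicts dp-minimality.
\end{proof}

\subsection{Components}

\begin{lemma}\label{lem:sameends}
If $a,b\notin Z$ and $E(a)\cap E(b)\ne\emptyset$, then $E(a)=E(b)$.
\end{lemma}
\begin{proof}
Take $p\in F(a)$ and $q\in F(b)$ with $p\approx q$. By symmetry it suffices to show that if $p'\in F(a)$ lies in another end, then that end meets $F(b)$. Note that $p'$ commutes with $p$.

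Choose $a_1,b',a_0$ with $p\otimes q\otimes p\in F(a_1b'a_0)$. Then $F(a_i)=F(a)$ and $F(b')=F(b)$, and $b'\nind a_0a_1$ by Proposition~\ref{prop:between}. Starting from $p\otimes p\in F(a_1a_0)$, we replace the right factor, commute, and replace the right factor again:
\[
 p\otimes p'\in F(a_1a_0),\qquad p'\otimes p\in F(a_0a_1),\qquad p'\otimes p'\in F(a_0a_1).
\]
By Proposition~\ref{prop:ext}(2) there is a full $N$ with $a_0a_1b'\ind N$ and $t_N(a_0)=t_N(a_1)=p'$. By Lemma~\ref{lem:full}(1), $b'\nind Na_i$ for some $i$. Then $t_N(b')\approx p'$ by Lemma~\ref{lem:compare}.
\end{proof}

Let $S:=\{a\in U:E(a)=\emptyset\}$. For $a,b\in U$, write $a\sim b$ if either $E(a)=E(b)\neq\emptyset$, or $a,b\in S$ and $a\nind b$.

\begin{lemma}\label{lem:sim}
The relation $\sim$ is an $\Aut(\cU/A)$-invariant equivalence relation on $U$. If $a,b\in U$ are inequivalent, then $a\ind Nb$ for every full $N$ with $ab\ind N$.
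\end{lemma}
\begin{proof}
Suppose first that $a,b\in S$ and $a\ind b$. Write $F(a)=\{p\}$ and $F(b)=\{q\}$. Then $p\otimes q\in F(ab)$, and it is the only member by Corollary~\ref{cor:count}. As $p$ and $q$ commute, every full $N$ with $ab\ind N$ satisfies both $a\ind Nb$ and $b\ind Na$. Such an $N$ exists, so $b\ind a$.

Thus $\nind$ is symmetric on $S$. It is reflexive on $U$, and transitive by \eqref{eq:cl}. So $\sim$ is an equivalence relation, and invariance is clear from the definition. We have proved the last assertion for $a,b\in S$. In the other cases it follows from Lemmas~\ref{lem:compare} and~\ref{lem:sameends} and Corollary~\ref{cor:count}.
\end{proof}

\begin{definition}
A \emph{component} is a $\sim$-class. Its \emph{ends} are the members of $E(a)$, for any $a$ in it. A component with two ends is a \emph{line}. A component with at most one end is a \emph{tree}.
\end{definition}

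A component that has an end is a union of $\equiv^L$-classes, since $F(a)$ depends only on the $\equiv^L$-class of $a$.

\begin{proposition}\label{prop:local}
Let $V$ be a union of components and $X\subseteq V$.
\begin{enumerate}
\item If $X$ is $P$-generic over $B\cap V$, then it is $P$-generic over $B$. In particular, $X\ind B$ if and only if $X\ind B\cap V$.
\item If $Y\subseteq U\setminus V$, then every member of $F(XY)$ is the product of its restrictions to the variables of $X$ and of $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $B_0:=B\cap V$ and take $Q\in F(B_0)$, so that $P\otimes Q\in F(XB_0)$. By Proposition~\ref{prop:ext}(2) there is a full $N$ with $XB^\circ\ind N$ and $X\models P|NB_0$. We check that $a\ind Nb$ for $a\in X$ and $b\in B$. For $b\in B_0$ this holds by the choice of $N$. For $b\in\acl(A)$ it holds because $b\in N$. For $b\in Z$ it follows from \eqref{eq:cl}, and for $b\in U\setminus V$ from Lemma~\ref{lem:sim}. By Lemma~\ref{lem:full}(1), $X\ind NB$, so $X\models P|NB$.

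(2) If $N$ is full and $XY\ind N$, then $X\ind NY$ by Lemmas~\ref{lem:sim} and~\ref{lem:full}(1). So $t_N(XY)=t_N(X)\otimes t_N(Y)$.
\end{proof}

\section{Lines and trees}\label{sec:main}

\subsection{Components with at most one end}

By a meet tree we mean a meet-semilattice in which the elements below any given element form a chain.

\begin{proposition}\label{prop:tree}
Let $K$ be a component with at most one end. There is a map $\pi$ from $K$ to a meet tree such that, for $a\in K$ and finite nonempty $B\subseteq K$, we have $a\nind B$ if and only if $\pi(a)\ge\bigwedge\pi(B)$.
\end{proposition}
\begin{proof}
For $b,c\in K$ put $[b,c]:=\cl(bc)\cap K$. We claim that for all $a,b,c\in K$,
\[
 a\in[b,c]\quad\text{or}\quad c\in[b,a].
\]
If $K\subseteq S$, then $[b,c]=K$. So let $K$ have one end, and suppose $a\ind bc$ and $c\ind ab$. In particular $c\ind b$. Two applications of Lemma~\ref{lem:generic}(4) give $p\otimes r\otimes q\in F(acb)$ for some $p\in F(a)$, $r\in F(c)$ and $q\in F(b)$. These types lie in one end, so Proposition~\ref{prop:between} gives $c\nind ab$, a contradiction.

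By the claim and \eqref{eq:cl}, for fixed $b$ the sets $[b,c]$ form a chain under inclusion. Let $B\subseteq K$ be finite and $b\in B$. The largest of the sets $[b,c]$ with $c\in B$ contains $B$. Hence, by \eqref{eq:cl},
\begin{equation}\label{eq:ball}
 \cl(B)\cap K=[b,c]\quad\text{for some }c\in B.
\end{equation}

Order $\mathcal T:=\{[b,c]:b,c\in K\}$ by reverse inclusion. If $b\in[c,d]$, then $[c,d]=\cl(bcd)\cap K$, which has the form $[b,c']$ by \eqref{eq:ball}. So the members of $\mathcal T$ containing a given point form a chain, and therefore so do those below a given member. By \eqref{eq:ball} and \eqref{eq:cl}, the meet of $[b,c]$ and $[b',c']$ exists and equals $\cl(bcb'c')\cap K$. Thus $\mathcal T$ is a meet tree.

Put $\pi(a):=[a,a]$. Then $\bigwedge\pi(B)=\cl(B)\cap K$, and this set contains $a$ if and only if it contains $[a,a]$.
\end{proof}

\subsection{Components with two ends}

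Let $K$ be a line, with ends $\lambda$ and $\rho$. For $a\in K$ write $F(a)=\{\lambda_a,\rho_a\}$, where $\lambda_a\in\lambda$ and $\rho_a\in\rho$. For $a,b\in K$ define
\[
 a<b\quad:\Longleftrightarrow\quad\lambda_a\otimes\rho_b\in F(ab).
\]
The types $\lambda_a$ and $\rho_b$ commute. So by Lemma~\ref{lem:generic}(4), $a<b$ holds if and only if $a$ is $\lambda_a$-generic over $b$, and also if and only if $b$ is $\rho_b$-generic over $a$. In particular, swapping the two ends reverses $<$.

\begin{proposition}\label{prop:line}
There is a map $\pi$ from $K$ to a linear order such that $a<b$ if and only if $\pi(a)<\pi(b)$. For $a\in K$ and $B\subseteq K$, the element $a$ is $\lambda_a$-generic over $B$ if and only if $a<b$ for all $b\in B$. It is $\rho_a$-generic over $B$ if and only if $b<a$ for all $b\in B$.
\end{proposition}
\begin{proof}
\emph{Step 1: the relation $<$ is asymmetric.}
Suppose $a<b$ and $b<a$. Then $a$ is both $\lambda_a$-generic and $\rho_a$-generic over $b$. Let $c$ be $\lambda_a$-generic over $ab$. By Lemma~\ref{lem:generic}(4), $F(cab)$ contains both
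\[
 \lambda_a\otimes\lambda_a\otimes\lambda_b\qquad\text{and}\qquad\lambda_a\otimes\rho_a\otimes\lambda_b .
\]
The first gives $a\nind cb$, by Proposition~\ref{prop:between}. In the second, the first two factors commute. So $\rho_a\otimes\lambda_a\otimes\lambda_b\in F(acb)$, which gives $a\ind cb$, a contradiction.

\smallskip
\emph{Step 2: if $Y$ misses $Z$, then some $Q\in F(Y)$ has no coordinate in $\lambda$.}
Fix $a\in K$ and let $c$ be $\lambda_a$-generic over $Y$. Then $c\in K$, and $c<b$ for all $b\in Y\cap K$. By Proposition~\ref{prop:ext}(2), choose a full $N$ with $cY\ind N$ and $t_N(c)=\rho_c$. Suppose $t_N(b)\in\lambda$ for some $b\in Y$. Then $b\in K$ by Lemma~\ref{lem:sameends}, and $b\ind Nc$ by Lemma~\ref{lem:compare}. Thus $b$ is $\lambda_b$-generic over $c$, that is, $b<c$. This contradicts Step 1. So $Q:=t_N(Y)$ works.

\smallskip
\emph{Step 3: for every small $C\subseteq K$ there is a full $N$ such that, for all $a,b\in C$,}
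\begin{equation}\label{eq:line}
 a\models\lambda_a|N\qquad\text{and}\qquad\bigl(a<b\iff a\ind Nb\bigr).
\end{equation}
Take a full $N$ and, by Step 2, some $Q\in F(N^\circ)$ with no coordinate in $\lambda$. Moving $N$ by $\Autf$, we may assume that $N^\circ$ is $Q$-generic over $C$.

Let $X$ be a tuple from $C$, and let $P\in F(X)$ have all its coordinates in $\lambda$. Then $Q\otimes P\in F(N^\circ X)$. By Lemma~\ref{lem:full}(2), $P$ and $Q$ commute, so $P\otimes Q\in F(XN^\circ)$. Thus $X$ is $P$-generic over $N^\circ$, and Lemma~\ref{lem:Z}(2) gives $X\models P|N$.

With $X=a$ and $P=\lambda_a$, this is the first part of \eqref{eq:line}. If $a<b$, take $X=ab$ and $P=\lambda_a\otimes\lambda_b$ to get $a\ind Nb$. Conversely, if $a\ind Nb$, then $a\models\lambda_a|Nb$, so $a<b$.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:line}, the negation of $a<b$ coincides on $C$ with the relation $a\in\cl(Nb)$, which is transitive by \eqref{eq:cl}. As $C$ was arbitrary, the negation of $<$ is transitive on $K$. By Step 1 it is a total preorder. Let $\pi$ be the quotient map, with the quotient ordered by $<$.

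Suppose $a<b$ for all $b\in B$. Take $N$ as in Step 3 for $C=aB$. By Lemma~\ref{lem:full}(1), $a\ind NB$, so $a$ is $\lambda_a$-generic over $B$. The converse is immediate. The statement about $\rho_a$ follows by swapping the ends.
\end{proof}

\subsection{The structure of forking}

\begin{theorem}\label{thm:main}
Let $T$ be monadically NIP, let $A$ be any small set, and let $Z$ be the set of singletons whose type over $A$ forks over $A$. There is an $\Aut(\cU/A)$-invariant partition of $\cU\setminus(Z\cup\acl(A))$ into components, each a line or a tree, with the following property. Each line $K$ has a map $\pi_K$ to a linear order, and each tree $K$ has a map $\pi_K$ to a meet tree. For finite $X$ and $B$, we have $X\nind^f_AB$ if and only if either $X$ meets $Z$, or there are a component $K$ meeting $B$ and an element $a\in X\cap K$ such that
\begin{enumerate}
\item $K$ is a line and $\min\pi_K(B\cap K)\le\pi_K(a)\le\max\pi_K(B\cap K)$; or
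\item $K$ is a tree and $\pi_K(a)\ge\bigwedge\pi_K(B\cap K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:cl} we may assume that $X$ is a singleton $a$. The cases $a\in Z$ and $a\in\acl(A)$ are clear. Otherwise let $K$ be the component of $a$, which is a line or a tree by Corollary~\ref{cor:count}. By Proposition~\ref{prop:local}(1), $a\ind B$ if and only if $a\ind B\cap K$. This holds when $B\cap K$ is empty, as $a\notin Z$. If $K$ is a tree, apply Proposition~\ref{prop:tree}. If $K$ is a line, then $a\ind B\cap K$ means that $a$ is $\lambda_a$-generic or $\rho_a$-generic over $B\cap K$, and Proposition~\ref{prop:line} applies.
\end{proof}

\begin{cor}\label{cor:ternary}
For all small $A$, $X$ and $B\neq\emptyset$, we have $X\ind^f_AB$ if and only if $a\ind^f_Abb'$ for all $a\in X$ and $b,b'\in B$.
\end{cor}
\begin{proof}
By finite character we may assume $X$ and $B$ are finite. In a line, take $b,b'$ attaining the minimum and the maximum. In a tree, use \eqref{eq:ball}.
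\end{proof}

\begin{example}\label{ex:sharp}
Let $A=\emptyset$ and let $B$ be finite and nonempty.
\begin{enumerate}
\item In a dense linear order without endpoints, bounded intervals divide, and the types at $\pm\infty$ are invariant. So $a\nind B$ if and only if $\min B\le a\le\max B$.
\item The model completion of the theory of meet trees is monadically NIP \cite{Pa}. Put $m:=\bigwedge B$. The formula $x\ge m$ divides along an antichain. If $a\not\ge m$, then by quantifier elimination $a$ realizes over $B$ one of two invariant types: $x$ lies below all of $\cU$, or $x$ branches off below all of $\cU$. So $a\nind B$ if and only if $a\ge\bigwedge B$.
\end{enumerate}
Thus every finite linear order and every finite meet tree occurs in Theorem~\ref{thm:main}. Both examples show that pairs cannot be replaced by singletons in Corollary~\ref{cor:ternary}.
\end{example}

\section{Consequences}

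\subsection{Bounded preindependence relations}

Following \cite[Definition 2.1]{Ch}, a \emph{standard preindependence relation} is one that satisfies invariance, monotonicity, strong finite character, base monotonicity, left transitivity and right extension. It is \emph{bounded} if the number of independent extensions of a finitary type is bounded in terms of the size of the base.

\begin{fact}[{\cite[Fact 2.8, Theorem 3.3, Corollary 3.10]{Ch}}]\label{fac:abstract}
Let $\ind^*$ be a bounded standard preindependence relation. Suppose that $X\ind^*_AA$ for all $X$, and that $\ind^*$ satisfies left extension over $A$. Then $\ind^*_A$ implies $\ind^f_A$, and Fact~\ref{fac:bs}(1),(2) hold for $\ind^*_A$. These hypotheses hold for $\ind^u$ when $A$ is a model.
\end{fact}

\begin{theorem}\label{thm:abstract}
Let $\ind^*$ be as in Fact~\ref{fac:abstract}. Then $Z=\emptyset$, and one can choose some of the lines, and one of the two orientations of each chosen line, so that $\ind^*_A$ is described by Theorem~\ref{thm:main} with one change. On a chosen line $K$, condition (1) becomes
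\[
 \pi_K(a)\ge\min\pi_K(B\cap K).
\]
In particular, Corollary~\ref{cor:ternary} holds for $\ind^*_A$, and so for finite satisfiability over models.
\end{theorem}
\begin{proof}
By Fact~\ref{fac:abstract}, $Z=\emptyset$ and it suffices to treat singletons on the left. Call a free $1$-type $p$ \emph{good} if $a\ind^*_AB$ whenever $a\models p|AB$. If $N$ is full and $a\ind^*_AN$, then $t_N(a)$ is good. Indeed, for any $B$ there is $a'\equiv_Na$ with $a'\ind^*_ANB$, and then $a'\models t_N(a)|NB$. By right extension it follows that $a\ind^*_AB$ if and only if $a$ is $p$-generic over $B$ for some good $p$. In particular, every $F(a)$ contains a good type.

Suppose $p$ is good and $q\approx p$. Take a full $N$, then $a\models p|N$ and $b\models q|Na$. We have $a\ind^*_AN$. By \eqref{eq:comm}, $a\nind Nb$, so $a\nind^*_ANb$. Fact~\ref{fac:bs}(1) for $\ind^*_A$ gives $ab\ind^*_AN$. Hence $q$ is good.

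So all members of $F(a)$ are good, unless $a$ lies in a line with exactly one good end. Outside such lines, $a\ind^*_AB$ is therefore equivalent to $a\ind B$. On such a line $K$, call the good end $\lambda$. By Propositions~\ref{prop:local}(1) and~\ref{prop:line}, $a\ind^*_AB$ holds if and only if $a<b$ for all $b\in B\cap K$.
\end{proof}

\subsection{Invariant types and decompositions}

In this subsection $A=M$ is a model. Then $Z=\emptyset$, the free types are the $M$-invariant ones, and being $P$-generic over $B$ means realizing $P|MB$. In any NIP theory, an $M$-invariant type is determined by the type over $M$ of an infinite Morley sequence \cite[Chapter 2]{Guide}. In our setting two terms suffice.

\begin{theorem}\label{thm:types}
Let $P,P'$ be global $M$-invariant types in the same finitely many variables.
\begin{enumerate}
\item For every nonempty $B$, we have $\bigcup_{b,b'\in B}P|Mbb'\vdash P|MB$.
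\item If $(P\otimes P)|M=(P'\otimes P')|M$, then $P=P'$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may discard the coordinates that are realized in $M$.

\smallskip
\emph{Claim.} Let $Q,Q'$ be $M$-invariant, and let $X\subseteq U$ realize both $Q|MC$ and $Q'|MC$. If every component meeting $X$ meets $C$, then $Q=Q'$.

Choose full models $N,N'\supseteq C$ with $X\models Q|N$ and $X\models Q'|N'$. Let $a\in X$ lie in the component $K$, and fix $c\in C\cap K$. Let $B_1\subseteq N\cap K$ and $B_2\subseteq N'\cap K$ be finite sets containing $c$. If $K$ is a line, the intervals spanned by $\pi_K(B_1)$ and $\pi_K(B_2)$ overlap, so their union is an interval. If $K$ is a tree, the meets of $\pi_K(B_1)$ and $\pi_K(B_2)$ lie below $\pi_K(c)$, so they are comparable. In both cases $a\ind B_1$ and $a\ind B_2$ imply $a\ind B_1B_2$. By Proposition~\ref{prop:local}(1) and \eqref{eq:cl}, $X\ind NN'$. A free extension of $\tp(X/NN')$ equals both $Q$ and $Q'$, by fullness. This proves the claim.

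\smallskip
(1) Let $X$ realize the left-hand side, and split it as $X_1\dots X_n$ according to the components $K_1,\dots,K_n$ that it meets. By Proposition~\ref{prop:local}(2), $P=P_1\otimes\dots\otimes P_n$ for the corresponding restrictions $P_i$. So it suffices to show $X_i\models P_i|MBX_{>i}$. By Proposition~\ref{prop:local}(1), it even suffices to show $X_i\models P_i|M(B\cap K_i)$. This is clear if $B\cap K_i$ is empty. Otherwise fix $b\in B\cap K_i$. By Corollary~\ref{cor:ternary}, $X_i\models Q|MB$ for some $M$-invariant $Q$. The claim, with $C=\{b\}$, gives $Q=P_i$.

(2) Let $XY$ realize the common restriction of the two squares, so that $X$ realizes both $P|MY$ and $P'|MY$. Put $X_1:=X\setminus S$ and $X_2:=X\cap S$. By Proposition~\ref{prop:local}(2), $P=P_1\otimes P_2$ and $P'=P_1'\otimes P_2'$ accordingly. Corollary~\ref{cor:count} gives $P_2=P_2'$. Since $X\equiv_MY$, every component meeting $X_1$ meets $Y$. So $P_1=P_1'$ by the claim.
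\end{proof}

The next corollary extends the decomposition of monadically stable models into forking classes \cite{BS}. Unlike the linearly ordered decompositions of \cite{Sh,BL1}, it involves no choices beyond $M$.

\begin{cor}
Let $M\preceq M'$ be models and let $V$ be a union of components over $M$. Put $X:=M'\cap V$ and $Y:=M'\setminus(M\cup V)$. Then $X\ind^u_MY$, $Y\ind^u_MX$ and $M\cup X\preceq M'$.
\end{cor}
\begin{proof}
Let $P$ be a global coheir of $\tp(X/M)$. By Proposition~\ref{prop:local}(1), $X\models P|MY$, so $X\ind^u_MY$. Symmetrically, $Y\ind^u_MX$. Thus a formula over $MX$ with a solution in $Y$ has one in $M$, and the Tarski--Vaught test applies.
\end{proof}

\subsection{Triply transitive theories}

Finally, the bound in Corollary~\ref{cor:ternary} limits how symmetric a monadically NIP structure can be.

\begin{cor}
Suppose that all triples of distinct elements of $\cU$ have the same type. Then either $x=x$ forks over $\emptyset$, or every $\emptyset$-definable relation is definable from equality.
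\end{cor}
\begin{proof}
Take $A=\emptyset$ and suppose $x=x$ does not fork. There is only one $1$-type, so $Z=\acl(\emptyset)=\emptyset$. Given $b,b'$, some $a$ satisfies $a\ind bb'$. It lies outside $\{b,b'\}$, so by the hypothesis every $a\notin\{b,b'\}$ satisfies $a\ind bb'$. By Corollary~\ref{cor:ternary}, $a\ind B$ whenever $a\notin B$.

By \eqref{eq:comm} there are then no ends, so each $F(a)$ is a singleton. Any two distinct elements begin an indiscernible sequence, so $F(a)=\{p\}$ for one fixed $p$. Hence every $a\notin B$ realizes $p|B$. By induction on $n$, all $n$-tuples of distinct elements have the same type.
\end{proof}

\end{document}
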